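# Ridge Energies and the Order of the Transition between Barrier- and Entropy-Driven Activation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In random energy models, a trajectory that leaves a basin may stay near the threshold energy or be carried far above it by entropy. We calculate the distribution of the highest energy reached, for Metropolis dynamics in a quenched landscape on the hypercube. For every density of states and temperature, a closed formula gives its tail up to a universal factor, down to exponentially small probabilities. In the exponential model, the transition at $\beta=2\beta_{\rm c}$, previously suggested to be of first order, is continuous. We obtain its exact critical amplitude and finite-size scaling function. The Gaussian model has the same transition on a rescaled temperature axis, and its entropic ridges lie at the mirror image of the threshold about the attractor energy. A discontinuous transition does occur for stretched-exponential densities of states.

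---

***Introduction.*** A glass relaxes through rare events. In the Trap Model [1] these are climbs to a fixed threshold energy. In the Step Model [2] there are no barriers, and relaxation is slow because downhill moves are hard to find. Bertin showed that the mean energy change per jump in the Step Model reverses its sign at half the glass temperature [3]. Crossovers between the two descriptions were later studied in number partitioning [4] and on sparse networks [5]. In the Random Energy Model (REM) [6], Trap-like aging has been proved [7,8] and studied numerically [9]. The energy records of a whole trajectory have been estimated by redrawing the neighbors at each step [10].

Carbone and Baity-Jesi [11] argued that both mechanisms operate in one landscape. By comparing two characteristic energies, they predicted a transition at $\beta=2\beta_{\rm c}$ in the exponential REM (EREM), and none at fixed temperature in the Gaussian REM. They tested this by measuring the *ridge energy*, the maximum reached between two basins. At large sizes they used a dynamics that forgets the landscape. The distribution had two peaks, which led them to suggest a first-order transition with hysteresis. Recent simulations of the exact dynamics up to $N=256$ adopt the same two-phase picture [12]. To our knowledge, the ridge distribution has not been calculated, and neither the existence nor the order of the transition has been established for a quenched landscape.

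Here we settle both questions. We write the ridge distribution as a ratio of electrical capacities and bound it on both sides, keeping all returns and loops of the dynamics. The proofs are in the appendices.

***Models.*** Each configuration $\sigma$ of $N$ spins has an independent, quenched energy with density $\rho(E)$. We take $\rho$ continuous and positive on an interval and zero outside it, and it may depend on $N$. We write $F(E)$ for its cumulative function and $S=\ln F$. The EREM has $F=e^{\beta_{\rm c}E}$ for $E<0$, and the REM has a centered Gaussian $\rho$ of variance $N$. The dynamics is single-spin-flip Metropolis. Overlines denote disorder averages, and limits $N\to\infty$ hold for almost every sequence of landscapes.

***Threshold and attractor energies.*** We label an energy by its *rank*
$$u=NF(E),$$
which is the mean number of lower neighbors. Ranks are independent and uniform on $(0,N)$. The threshold $E_{\rm th}$ of Refs. [9,11] is $u=1$. Density of states and temperature enter only through the nonincreasing function $\phi(u)=e^{-\beta[E(u)-E_{\rm th}]}$. We define
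$$U(u)=\int_u^N\phi(v)\,dv,\qquad C(u)=u\phi(u)+U(u). \tag{1}$$
The two terms of $C$ are proportional to the mean downhill and uphill rates. They are equal at the attractor energy $E_{\rm a}$ [11,13].

As in Ref. [4], we compare $\beta$ with the local slope of the entropy, and set
$$b=\beta/S'(E_{\rm th}),\qquad a=b-1. \tag{2}$$
In the EREM, $b=\beta/\beta_{\rm c}$ and $\phi(u)=u^{-b}$.

***Ridge energy.*** An excursion is a maximal time interval with $E>E_{\rm th}$, and $E_{\rm ridge}$ is the highest energy reached in it. Let $P(L)$ be the long-time fraction of excursions whose ridge has rank above $L$.

Give each edge the conductance $c_{\sigma\tau}=\phi(\max\{u_\sigma,u_\tau\})$. For $1\le\ell\le L<N$, define the capacity
$$\mathcal J(\ell,L)=\frac{N}{2^N}\min_f\sum_{\langle\sigma\tau\rangle}c_{\sigma\tau}(f_\sigma-f_\tau)^2, \tag{3}$$
where $f=0$ on ranks $u\le\ell$ and $f=1$ on ranks $u>L$. Then, in every landscape and from every initial condition (App. A),
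$$P(L)=\mathcal J(1,L)/\mathcal J(1,1). \tag{4}$$

This law is not confined to equilibrium. Suppose the first threshold crossing uses an edge drawn with probability proportional to its conductance. Then every excursion, starting with the first, has the law (4). This initial state gives no extra weight to deep traps.

Our main result compares $\mathcal J$ with the explicit resistance
$$R(\ell,L)=\frac1{L\,U(L)}+\int_\ell^L\frac{du}{u^2C(u)}. \tag{5}$$
*For every $\rho$, $\beta$, $N\ge2$ and $1\le\ell\le L<N$,*
$$\frac{(1-\epsilon_N)^2}{K(1/\ell)\,R(\ell,L)}\;\le\;\overline{\mathcal J}(\ell,L)\;\le\;\frac1{R(\ell,L)}, \tag{6}$$
*where*
$$K(x)=(1+4x)(1+3x+x^2)e^x,\qquad \epsilon_N=\frac{\ln^2N+2\ln N}{2N}.$$
*Moreover, the variance of $\mathcal J$ is at most $N^42^{-N}$.*

We have $\overline{\mathcal J}(1,1)=U(1)$ and $K(1)=25e<68$. Hence, whenever $R(1,L)\le e^{o(N)}$,
$$\frac{1-o(1)}{68}\le\frac{P(L)}{P_{\rm step}(L)}\le1+o(1),\qquad P_{\rm step}(L)=\frac1{U(1)R(1,L)}. \tag{7}$$
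The function $P_{\rm step}$ is the ridge law of the Step Model, in which every proposed energy is new. Quenching the landscape therefore changes the tail by at most a constant factor.

Where $U$ is comparable to $u\phi$, the resistance per unit $\ln u$ in Eq. (5) is proportional to $e^{\Phi}$, up to bounded factors, with
$$\Phi(E)=\beta E-2S(E). \tag{8}$$
The entropy appears twice because the current is carried by pairs of neighbors. The slope of $\Phi$ at the threshold changes sign at $b=2$.

***Phase transition.*** As order parameter we take the fraction of entropic excursions, those that leave every bounded range of ranks:
$$p=\lim_{L\to\infty}\lim_{N\to\infty}P(L). \tag{9}$$
In the EREM with $b>1$, we have $L=e^{\beta_{\rm c}(E-E_{\rm th})}$. For $L\ll N$, Eq. (5) gives
$$P_{\rm step}(L)\simeq\frac{b(2-b)}{1-(b-1)^2L^{b-2}}, \tag{10}$$
which at $b=2$ reads $2/(2+\ln L)$. In App. D we prove three statements for the quenched EREM.

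(i) *The transition is continuous.* The limit $p(b)$ exists and is continuous for all $b>1$. It vanishes for $b\ge2$, while for $1<b<2$
$$\frac{b(2-b)}{68}\le p(b)\le b(2-b). \tag{11}$$
The upper bound becomes exact at both ends of this interval: $p\to1$ as $b\downarrow1$, and
$$p(b)=2(2-b)+O\big((2-b)^2\big)\qquad(b\uparrow2). \tag{12}$$

(ii) *The whole entropic phase has two peaks.* For $1<b<2$, a fraction $1-p$ of the ridges stays within $O(1)$ of $E_{\rm th}$. The remaining fraction $p$ has $|E_{\rm ridge}|$ of order $N^{b-2}$. These excursions pass the attractor energy and reach the top of the spectrum. In particular,
$$E_{\rm ridge}/|E_{\rm th}|\ \longrightarrow\ (1-p)\,\delta_{-1}+p\,\delta_0 \tag{13}$$
in distribution.

(iii) *The Step formula is asymptotically exact for $b\ge2$ and near the transition.* If $1\ll L\ll N$, and either $b\ge2$ is fixed or $b\to2$, then $P/P_{\rm step}\to1$. For $b>2$ this gives
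$$P\simeq\frac{b(b-2)}{(b-1)^2}\,e^{-(\beta-2\beta_{\rm c})(E-E_{\rm th})}, \tag{14}$$
so the energy scale of the tail diverges as $(\beta-2\beta_{\rm c})^{-1}$. In the window $b=2-\lambda/\ln N$, for $0<s<1$,
$$\ln N\cdot{\rm Prob}\big[E_{\rm ridge}>(1-s)E_{\rm th}\big]\longrightarrow\frac{2\lambda}{1-e^{-\lambda s}}, \tag{15}$$
with the value $2/s$ at $\lambda=0$.

These results account for both observations that suggested a first-order transition in Ref. [11]. The two peaks are present for all $1<b<2$, and their weights vary continuously. The median ridge jumps when $p$ passes through $1/2$. By Eq. (11), this can only happen at $b\le1+1/\sqrt2\approx1.71$. The jump of the median thus stays a finite distance from the transition as $N\to\infty$, with no hysteresis involved.

***Shape of the density of states.*** The following results are derived in App. E. In the Gaussian REM at fixed $\beta$, the overshoot has an exact limit law,
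$${\rm Prob}[E_{\rm ridge}-E_{\rm th}>x]\to e^{-\beta x}\qquad(x\ge0), \tag{16}$$
which confirms that activation is barrier-driven there [11].

At fixed $b>1$, that is for $\beta\simeq b\sqrt{2\ln N/N}$, the Gaussian order parameter is *the same function* $p(b)$ as in the EREM. For $1<b<2$, the entropic ridges concentrate at
$$E_{\rm ridge}\simeq(b-1)E_{\rm th}\simeq2E_{\rm a}-E_{\rm th}, \tag{17}$$
up to $o(|E_{\rm th}|)$, where $E_{\rm a}=-N\beta/2$. The attractor is the minimum of $\Phi$, whereas the ridge is the point at which $\Phi$ returns to its threshold value.

Finally, consider $F(E)=e^{-|E|^\alpha}$ for $E<0$, at fixed $b$. With $b_1=\max\{1,1/\alpha\}$,
$$p=\begin{cases}1,&b<b_1,\\ p(b),&b>b_1.\end{cases} \tag{18}$$
The shape of $\rho$ therefore decides the order of the transition.

| Exponent | Behavior of $p$ |
|---|---|
| $\alpha\ge1$ | continuous, vanishing linearly at $b=2$ |
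| $1/2<\alpha<1$ | vanishing linearly at $b=2$, with a jump of at least $(1/\alpha-1)^2$ at $b=1/\alpha$ |
| $\alpha\le1/2$ | a single jump from $1$ to $0$ at $b=1/\alpha$ |

The jump has its own mechanism. For $b<b_1$, a typical excursion already reaches a diverging rank with its first spin flip.

***Conclusions.*** The ridge statistics of a quenched landscape with independent energies is controlled by one integral, Eq. (5). It establishes the transition proposed in Ref. [11] and shows that it is continuous for exponential and Gaussian densities of states. It also identifies densities for which the transition is discontinuous.

A high ridge need not mark the kinetic bottleneck. For $1<b<2$ in the EREM, a finite fraction of all threshold crossings reaches the top of the spectrum. The rate of entropic excursions is therefore still set, up to a constant, by the climb to $E_{\rm th}$.

The order of the transition survives two changes of protocol. Heat-bath conductances lie between $c_{\sigma\tau}/2$ and $c_{\sigma\tau}$, so they change $P$ by at most a factor of two. Discarding excursions that return to the same inherent structure, as Ref. [11] does at small sizes, raises $P$ by at most a constant factor (App. D). Thus $p$ still tends to zero at $b=2$.

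We have not proved a matching lower bound for that filtered statistic, nor the rate at which Eq. (4) is approached after an arbitrary quench. A closed form for $p(b)$ inside the entropic phase and the extension to correlated energies also remain open.

## Appendix A: Excursions and capacities

Without its rejected moves, Metropolis dynamics is the random walk with conductances $c_{\sigma\tau}$. Its stationary measure is proportional to $c_\sigma=\sum_\tau c_{\sigma\tau}$. Let $A=\{u\le\ell\}$ and $B=\{u>L\}$. The Dirichlet principle for finite reversible chains [14] states that
$$\mathcal J(\ell,L)=\frac N{2^N}\sum_{\sigma\in A}c_\sigma\,{\rm Prob}_\sigma[\text{reach }B\text{ before returning to }A]. \tag{A1}$$
By the ergodic theorem, this is proportional to the number, per jump, of excursions above rank $\ell$ that exceed $L$. The constant of proportionality does not depend on $\ell$ or $L$. This proves Eq. (4).

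The directed edges used by the walk form a Markov chain with stationary measure $c_{\sigma\tau}$. The same holds for the chain observed only at upward threshold crossings. This proves the statement after Eq. (4).

An excursion above rank 1 with ridge in $(L,L']$ contains an excursion above rank $\ell$ with the same ridge. Comparing frequencies gives
$$\mathcal J(1,L)-\mathcal J(1,L')\le\mathcal J(\ell,L)-\mathcal J(\ell,L'). \tag{A2}$$

In Eq. (3) we may take $0\le f\le1$. Edges inside $A$ contribute nothing, and all others have $c_{\sigma\tau}\le1$. If one rank is changed, we restore the constraints by changing $f$ at that site only. Hence $\mathcal J$ changes by at most $N^22^{-N}$.

The Efron–Stein inequality [15] bounds the variance by the sum of the squares of these $2^N$ changes, which is $N^42^{-N}$. By Chebyshev's inequality and the Borel–Cantelli lemma, $|\mathcal J-\overline{\mathcal J}|\le2^{-N/4}$ for all large $N$, along any given sequence of parameters.

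## Appendix B: Upper bound

Write $R=R(\ell,L)$. Define $h=0$ for $u\le\ell$, $h=R$ for $u>L$, and
$$h(u)=\frac1{uC(u)}+\int_\ell^u\frac{dv}{v^2C(v)}\qquad(\ell<u\le L). \tag{B1}$$
Since $C'=u\phi'$, we have $h'=-\phi'/C^2\ge0$ on $(\ell,L)$. The jump of $h$ at $L$ is
$$\frac1{LU(L)}-\frac1{LC(L)}=\frac{\phi(L)}{C(L)U(L)}.$$
So $h$ is nondecreasing.

Let $H(u)=\int_0^u[h(u)-h(v)]\,dv$. Then $H(\ell^+)=1/C(\ell)$ and $H'=uh'=(1/C)'$. Adding $L$ times the jump at $L$, we obtain
$$H(u)=\frac1{C(u)}\quad(\ell<u\le L),\qquad H(u)=\frac1{U(L)}\quad(u>L). \tag{B2}$$

For $u<v$, define the current $j(u,v)=\phi(v)[h(v)-h(u)]$. The current entering $v>\ell$ from below is $q(v)=\phi(v)H(v)$. It is conserved:
$$\int_u^Nj(u,v)\,dv=q(u)\qquad(\ell<u\le L). \tag{B3}$$
Indeed, both sides equal $\phi(L)/C(L)$ at $u=L$, and both have derivative $\phi'U/C^2$.

The total current into $B$ is $\int_L^Nq=1$. Multiplying $j$ by $h(v)-h(u)$ and using Eq. (B3) then gives
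$$\iint_{u<v}\phi(v)[h(v)-h(u)]^2\,du\,dv=R. \tag{B4}$$

Now take $f_\sigma=h(u_\sigma)/R$ in Eq. (3). There are $N2^{N-1}$ edges, and each pair of ranks has density $N^{-2}$. The disorder average of the trial value is therefore $R/R^2=1/R$, which is the upper bound in Eq. (6). By Eq. (B3), $h/R$ is harmonic for the Step Model, so $1/R$ is its exact capacity.

## Appendix C: Lower bound

We use the standard method of building a flow from weighted paths and counting their overlaps [14,16]. The weights come from the current $j$. This makes the paths monotone in energy and gives an overlap bound that does not depend on $\phi$.

**A descending chain.** Draw a rank $v>L$ with density $\phi(v)/U(L)$. From $v$, step to $u<v$ with density
$$k(v,u)=\frac{h(v)-h(u)}{H(v)},$$
and stop on reaching a rank at most $\ell$. Let $G(v,u)$ be the density of later visits to $u$, starting from $v$.

Since $k(v,u)$ is nonincreasing in $u$, we have $k(v,u)\le u^{-1}\int_0^uk(v,u')\,du'$. Sum this over the visited ranks $v>u$. The chain crosses the level $u$ at most once, so $G\le1/u$ for $u>\ell$. Its final point is uniform on $(0,\ell]$. With $x=1/\ell$, we thus have
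$$k\le G(v,u)\le\frac1{\max\{u,\ell\}},\qquad\int G(v,u)^2\,du\le2x. \tag{C1}$$

We have $q(v)k(v,u)=j(u,v)$. Hence Eq. (B3) is the Volterra equation for the density of visits of the chain. Its kernel is bounded, so that density equals $q$.

Let $\nu$ be the number of visits to $(\ell,L]$. There $q\le1/u$ and $G\le1/u$, so
$$\langle\nu\rangle\le\ln N,\qquad\langle\nu(\nu-1)\rangle\le\ln^2N. \tag{C2}$$

**The flow.** Consider a self-avoiding path $\gamma$ on the hypercube with ranks $u_0,\dots,u_n$. Let its weight $w(\gamma)$ be the probability density that the chain follows exactly this sequence and then stops. Put
$$I_e=\sum_{\gamma\ni e}w(\gamma),\qquad W=\frac N{2^N}\sum_\gamma w(\gamma),\qquad D=\frac N{2^N}\sum_e\frac{I_e^2}{c_e}.$$
The minimizer $f$ of Eq. (3) drops by 1 along every path of positive weight. Hence $W\le N2^{-N}\sum_eI_e|\nabla_ef|\le\sqrt{D\mathcal J}$. A second use of the Cauchy–Schwarz inequality gives
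$$\overline{\mathcal J}\ge\overline W^{\,2}/\,\overline D. \tag{C3}$$

An $n$-step path has mean weight $N^{-n-1}{\rm Prob}[\nu=n-1]$. Counting only paths that flip distinct spins, there are at least $2^NN^n[1-n(n-1)/2N]$ of them. Equation (C2) then gives $\overline W\ge1-\epsilon_N$.

**Overlaps.** Expand $D$ as a sum over pairs of paths, with $n$ and $n'$ steps. Suppose they share exactly $m\ge2$ sites, with ranks $v_1>\dots>v_m$. By monotonicity, both paths visit these sites in this order. They share at most $m-1$ edges, and each has $1/c_e\le1/\phi(v_1)$.

Between consecutive shared sites, let the two paths take $r$ and $r'$ steps. There are two cases.

- If $r=r'=1$, the link is a shared edge, with $N=N^{r+r'-1}$ choices.
- Otherwise the link is a loop, say with $r'\ge2$. Two distinct sites of the hypercube have at most two common neighbors. There are therefore at most $N^r\cdot2N^{r'-2}=(2/N)N^{r+r'-1}$ choices.

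The first shared site has $2^N$ choices, and every remaining step has at most $N$. For a given pattern of shared sites, the number of pairs is thus at most $2^NN^{n+n'-m+1}(2/N)^{\#\text{loops}}$. The ranks of the $n+n'+2-m$ distinct sites have joint density $N^{-(n+n'+2-m)}$. Apart from $2/N$ per loop, all powers of $N$ cancel against the prefactor of $D$.

We now integrate over unshared ranks and sum over patterns. The two portions above $v_1$ give $q(v_1)^2$, and those below $v_m$ give 1. Each link gives
$$\Gamma=k^2+\frac2N(G^2-k^2)\le\min\Big\{G^2,\;k^2+\frac2NG^2\Big\}.$$
Therefore
$$\overline D\le\sum_{m\ge2}(m-1)\int\frac{q(v_1)^2}{\phi(v_1)}\prod_{i=1}^{m-1}\Gamma(v_i,v_{i+1})\,dv_1\cdots dv_m. \tag{C4}$$

For the first link, Eq. (B4) says that $\iint q^2k^2/\phi=R$. Also, since $C\ge u\phi$,
$$\int_\ell^N\frac{q^2}\phi=\int_\ell^L\frac\phi{C^2}+\frac1{U(L)}\le LR.$$
With Eq. (C1), the first link contributes at most $R(1+4xL/N)$.

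Now consider $t$ further shared ranks. They are ordered, and only the last can be at most $\ell$. By Eq. (C1), their integral is at most
$$\frac{x^t}{t!}+x\,\frac{x^{t-1}}{(t-1)!}=(t+1)\frac{x^t}{t!}. \tag{C5}$$
Setting $t=m-2$ and using $\sum_t(t+1)^2x^t/t!=(1+3x+x^2)e^x$, we find $\overline D\le K(x)R$. With Eq. (C3), this proves the lower bound in Eq. (6).

**A sharper bound for $\ell=1$.** The term $m=2$ of Eq. (C4) is at most $R(1+4L/N)$. For $m\ge3$ we have $1<v_2\le L$, and
$$\int\Gamma(v_2,v_3)\,dv_3\le\sup_uk(v_2,u)+\frac4N=h(v_2)C(v_2)+\frac4N.$$
Here $hC\le1$ by Eq. (C1). We apply Eq. (C5) to the remaining $t=m-3$ ranks, and use $\sum_t(t+2)(t+1)/t!=7e<20$. This gives
$$\frac{(1-\epsilon_N)^2}{\overline{\mathcal J}(1,L)}\le R\,[1+O(L/N)]+20Y, \tag{C6}$$
with a universal constant in the error term, and
$$Y=\int_1^Ldu\,h(u)C(u)\int_u^Ndv\,\phi(v)[h(v)-h(u)]^2. \tag{C7}$$

## Appendix D: The transition

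**Existence and universality of $p$.** Assume that, as $N\to\infty$,
$$\phi(u)\to u^{-b}\quad\text{and}\quad\phi(u)\le u^{-b'}\qquad(u\ge1), \tag{D1}$$
for some $b'>1$. This includes the EREM. By dominated convergence, $U\to u^{-a}/a$ and $C\to(b/a)u^{-a}$, so
$$R(\ell,L)\to aL^{b-2}+\frac ab\,\frac{\ell^{b-2}-L^{b-2}}{2-b}. \tag{D2}$$
In the EREM the relative correction is $O((L/N)^a)$. This gives Eq. (10).

Fix $L$, and delete all sites of rank above some $\Lambda>L$. By Eq. (3), this changes $\overline{\mathcal J}(1,L)$ by at most $LU(\Lambda)$, which is uniformly small for large $\Lambda$. The remaining sites form site percolation of density $\Lambda/N$. Its finite neighborhoods converge to a Galton–Watson tree with Poisson($\Lambda$) offspring and independent uniform ranks.

In Eq. (A1), the excursions visit a site $\tau$ with total weight at most $c_\tau$. Those with more than $n$ steps inside $(1,L]$ therefore contribute at most $n^{-1}\int_1^LC$ to $\overline{\mathcal J}$. The others depend on a finite neighborhood of the starting site. Their contribution is bounded by its degree, which has bounded second moment. Hence $P(L)$ has a limit $P_\infty(L)$.

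Capacity is monotone and homogeneous in the conductances, and after the deletion the relevant conductances converge uniformly. So $P_\infty(L)$ depends only on $b$ and $L$, and is continuous in $b$. It is nonincreasing in $L$, so $p(b)$ exists. Equations (7) and (D2) give Eq. (11), and $p=0$ for $b\ge2$.

**No weight between the peaks.** Let $1<b<2$. As $L\to\infty$, Eq. (D2) tends to
$$R_\infty(\ell)=\frac{a\,\ell^{b-2}}{b(2-b)}.$$
Let $L'=L'(N)\to\infty$ satisfy
$$\limsup_{L\to\infty}\limsup_{N\to\infty}\Big[\int_L^{L'}\frac{du}{u^2C}+\frac1{L'U(L')}\Big]\le\eta. \tag{D3}$$
Average Eq. (A2) and apply Eq. (6) to its right side. This gives
$$p-\liminf_NP(L')\le a\Big[\frac1{R_\infty(\ell)}-\frac1{K(1/\ell)\,(R_\infty(\ell)+\eta)}\Big]. \tag{D4}$$
Since $K(1/\ell)=1+O(1/\ell)$, the right side is $O(\ell^{1-b})$ at $\eta=0$. Letting $\eta\to0$ and then $\ell\to\infty$, we conclude that the full weight $p$ lies above $L'$.

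The same comparison, with $L'$ fixed and then sent to infinity, gives
$$0\le P_\infty(L)-p\le a\Big[\frac1{R(\ell,L)}-\frac1{K(1/\ell)R_\infty(\ell)}\Big],$$
with $R(\ell,L)$ taken from Eq. (D2). So $P_\infty(L)\to p$ locally uniformly in $b\in(1,2)$, and $p$ is continuous there. Continuity at $b=2$ follows from Eq. (11).

In the EREM, let $L'$ be the rank of the energy $E=-yN^{b-2}/\beta_{\rm c}$. Then $L'U(L')\to y$. Since $C\ge u^{1-b}$, the integral in Eq. (D3) is at most $L^{b-2}/(2-b)$. Thus $\eta=1/y$, and $P(L')$ approaches $p$ for large $y$. For small $y$, Eq. (7) gives $P(L')\le ay+o(1)$. This proves (ii).

**Critical behavior.** Consider the EREM with $L\le N/2$, and write $z_+=\max\{z,0\}$. From $u^{-a}\le C\le(b/a)u^{-a}$ we obtain, on $(1,L]$,
$$h(u)\le(1+\ln u)\,u^{(b-2)_+},\qquad h(u)C(u)\le\frac ba(1+\ln u)\,u^{-1+(2-b)_+}.$$
Likewise $R\le{\rm const}\,(1+\ln L)L^{(b-2)_+}$. Replacing $h(v)-h(u)$ by $h(v)$ in Eq. (C7) gives
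$$Y\le{\rm const}\Big[\int_1^L(1+\ln v)^4v^{g}\,dv+(1+\ln L)^4L^{g+1}\Big], \tag{D5}$$
where $g=2-2b$ for $b\le2$ and $g=b-4$ for $b\ge2$. The constants are locally uniform in $b>1$.

For $7/4\le b\le9/4$ we have $g\le-3/2$, so $Y$ is bounded uniformly in $b$, $L$ and $N$. Equations (6) and (C6) then give $a/p=R_\infty(1)+O(1)$ for $7/4\le b<2$, which proves Eq. (12).

If $b\to2$ and $L\to\infty$, then $R\to\infty$ while $Y$ stays bounded. If $b>2$ is fixed, $R$ is of order $L^{b-2}$ while $Y=O(L^{(b-3)_+}\ln^5L)$. In both cases $Y/R\to0$, which proves (iii). Equations (14) and (15) follow by substitution in Eq. (10).

For $b\downarrow1$, we use $hC\le1$ and Eq. (B4) to get $Y\le R-\int_1^L\phi h^2$. As $N\to\infty$ and then $L\to\infty$, we have $R\to R_\infty=a/(1-a^2)$ and $h\to R_\infty(1-au^{b-2})$. Hence
$$\int_1^\infty\phi h^2\ge R_\infty^2\Big(\frac1a-2a\Big),\qquad \limsup Y\le\frac{a^2}{1-a^2}R_\infty.$$
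Equation (C6) now gives $p\to1$, which completes (i).

**Excursions between different minima.** Consider a site $\tau$ of rank in $(1,2)$. With probability bounded away from zero, $c_\tau$ is less than a fixed constant and two neighbors $\sigma,\sigma'$ of $\tau$ are local minima below the threshold. This holds uniformly in large $N$ and in $b$ near 2.

The excursion $\sigma\to\tau\to\sigma'$ has flux $c_{\sigma\tau}c_{\tau\sigma'}/c_\tau$ and joins different inherent structures. The sum of these local fluxes is self-averaging. Discarding returns therefore reduces the denominator of Eq. (4) by at most a constant factor, and it cannot increase the numerator.

## Appendix E: Other densities of states

Keeping only the direct edges from $A$ to $B$ gives $\overline{\mathcal J}(1,L)\ge U(L)$. Keeping only the first term of Eq. (5) gives an upper bound. Thus
$$U(L)\le\overline{\mathcal J}(1,L)\le LU(L). \tag{E1}$$

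**Gaussian, fixed $\beta$.** The rank $L$ of $E_{\rm th}+x$ tends to 1, because $S'(E_{\rm th})\simeq\sqrt{2\ln N/N}\to0$. Also
$$\frac{\rho(E_{\rm th}+y)}{\rho(E_{\rm th})}=e^{|E_{\rm th}|y/N-y^2/2N}\to1.$$
Since $U(L)\propto\int_x^\infty\rho(E_{\rm th}+y)e^{-\beta y}\,dy$, dominated convergence gives $U(L)/U(1)\to e^{-\beta x}$. Moreover $U(1)$ is only polynomially small in $N$, so the capacities are self-averaging. Equation (E1) then proves Eq. (16).

**Gaussian, fixed $b>1$.** The function $S$ is concave, so the local exponent $-d\ln\phi/d\ln u=\beta/S'(E)$ increases with $u$. It equals $b$ at $u=1$ and tends to $b$ at every fixed $u$. Hence Eq. (D1) holds with $b'=b$, and $p=p(b)$.

Let $1<b<2$, and let $L'$ be the rank of $E=zE_{\rm th}$ with $0<z<1$. The Gaussian tail estimate gives $L'=N^{1-z^2+o(1)}$ and $\phi(L')=N^{-2b(1-z)+o(1)}$. Therefore
$$\frac1{L'^2\phi(L')}=N^{2(1-z)(b-1-z)+o(1)}, \tag{E2}$$
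and the same estimate holds at $2L'$.

If $z>b-1$, the exponent is negative. The function $-\ln(u^2\phi)$ is convex in $\ln u$ and vanishes at $u=1$. So $1/(u^2\phi)\le u^{-\delta}$ on $[1,2L']$ for some $\delta>0$. Using $C\ge u\phi$ and $U(L')\ge L'\phi(2L')$, we obtain Eq. (D3) with $\eta=0$. Thus $P(L')\to p$.

If $z<b-1$, we use $U(L')\le L'\phi(L')/a$, which follows from the increase of the local exponent. Equations (E1) and (E2) then give $P(L')\to0$. Together, the two cases prove Eq. (17).

**The family $F=e^{-|E|^\alpha}$.** Here $\beta=b\alpha(\ln N)^{1-1/\alpha}$ and, exactly,
$$\phi(N^s)=N^{-b\psi(s)},\qquad\psi(s)=\alpha\big[1-(1-s)^{1/\alpha}\big].$$
We have $\psi(0)=0$, $\psi'(0)=1$ and $\psi(1)=\alpha$. The function $\psi$ is convex for $\alpha\ge1$ and concave for $\alpha\le1$, so $\psi(s)\ge s/b_1$.

For $b>b_1$, Eq. (D1) therefore holds with $b'=b/b_1$, and $p=p(b)$.

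For $b<b_1$, there is an $s\in(0,1]$ with $s>b\psi(s)$: take $s$ small if $\alpha\ge1$, and $s=1$ otherwise. Then $U(1)\ge(N^s-1)\phi(N^s)\to\infty$, while $U(1)-U(L)\le L$. By Eq. (E1), $P(L)\to1$ for every fixed $L$, through direct edges alone.

This proves Eq. (18). The table follows from (i) and from $1-b(2-b)=(b-1)^2$.
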